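\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hG}{{\hat\Gamma}}
\newcommand{\oN}{\vec N}
\DeclareMathOperator{\rk}{rank}

\title{A logarithmic formula for open $r$-spin cylinders,\\
and the Gelfand--Dikii wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Tessler and Zhao that the genus-one
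open $r$-spin intersection numbers are well defined and are generated by the
genus-one part of the Gelfand--Dikii wave function. Their proof establishes a
topological recursion relation term by term. We show directly that the cylinder
potential is half the logarithm of a two-point function of disks, by comparing
two vector bundles over a space of oriented necklaces of disks. Independence of
choices is then immediate, the wave function theorem follows from a WKB
expansion, and the recursion, string and dilaton equations follow by
differentiation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on Witten's $r$-spin conjecture}
Fix $r\ge2$. Witten \cite{W} predicted, and Faber, Shadrin and Zvonkine
\cite{FSZ} proved, that the $r$-spin intersection numbers of closed curves are
encoded by one solution of the $r$th Gelfand--Dikii hierarchy. For $r=2$ this is
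Kontsevich's theorem \cite{K}. The solution is the operator
$L=\partial_x^r+\sum_{i=0}^{r-2}f_i\partial_x^i$, with
$f_i\in\C[\lambda^{\pm1}][[T_1,T_2,\dots]]$ and $x=T_1$, determined by
\[
\frac{\partial L}{\partial T_n}=\lambda^{n-1}\big[(L^{n/r})_+,L\big],
\qquad L|_{T_{\ge2}=0}=\partial_x^r+\lambda^{-r}rx .
\]
A marked point with twist $a$ and $d$ descendents is recorded by a variable
$t^a_d$. For $0\le a\le r-2$, $n=a+1+rd$ and $m\ge1$, the dictionary is
\begin{equation}\label{eq:vars}
T_n=\frac{t^a_d}{(-r)^{\frac{3n}{2(r+1)}-\frac12-d}\prod_{i=0}^d(a+1+ri)},
\qquad
T_{mr}=\frac{t^{r-1}_{m-1}}{(-r)^{\frac{m(r-2)}{2(r+1)}}\,m!\,r^m}.
\end{equation}

\subsection{Open $r$-spin theory and the wave function}

\subsubsection{Disks}
Descendent integrals for surfaces with boundary originate in the work of
Pandharipande, Solomon and Tessler \cite{PST}. Buryak, Clader and Tessler
\cite{BCT1,BCT2} constructed their $r$-spin version for disks. We write $\sigma$
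for a boundary marked point, and
\[
F_g=\sum_{k,l\ge0}\ \sum_{a_i,d_i}\frac1{k!\,l!}
\big\langle\tau^{a_1}_{d_1}\cdots\tau^{a_l}_{d_l}\sigma^k\big\rangle_g\,
t^{a_1}_{d_1}\cdots t^{a_l}_{d_l}s^k
\]
for the open potentials. Genus zero means disks, and genus one means cylinders.

\subsubsection{The wave function conjecture}
Let $\Phi$ solve $\partial\Phi/\partial T_n=\lambda^{n-1}(L^{n/r})_+\Phi$ with
$\Phi|_{T_{\ge2}=0}=1$, and expand $\phi=\log\Phi=\sum_g\lambda^{g-1}\phi_g$.
Let $\sharp$ denote the substitution
$t^{r-1}_d\mapsto(t^{r-1}_d-\delta_{d,0}\,rs)/\sqrt{-r}$.

\begin{thm}[{\cite[Theorem 1.1]{BCT2}}]\label{thm:disk}
$\sqrt{-r}\,F_0=\phi_0^\sharp-\phi_0^\sharp|_{s=0}$.
\end{thm}

The same authors conjectured that for each $g\ge1$ there are geometrically
defined numbers with $F_g=(-r)^{(g-1)/2}\phi_g^\sharp$; see \cite{BCT2,BCT3}.

\subsubsection{The recursion, string and dilaton equations}
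Let $C^b_{a,d}(t)$ be the generating function of the genus-zero closed extended
numbers $\langle\tau_0^{r-2-b}\tau^a_d\cdots\rangle^{\rm ext}_0$. We only need
to know that it does not involve $s$. Put
\begin{gather*}
V_{a,d}=\partial_{t^a_{d+1}}-\sum_{b=0}^{r-1}C^b_{a,d}\,\partial_{t^b_0}
-(\partial_{t^a_d}F_0)\,\partial_s,\\
V_{\rm str}=\partial_{t^0_0}-\sum_{a,d} t^a_{d+1}\partial_{t^a_d},\qquad
V_{\rm dil}=\partial_{t^0_1}-\sum_{a,d} t^a_d\partial_{t^a_d}-s\partial_s .
\end{gather*}
By \cite[Theorem 4.1(b) and Proposition 5.2]{BCT2},
\begin{equation}\label{eq:genus0}
V_{a,d}\big(\partial_{t^0_0}F_0\big)=0,\qquad V_{\rm str}F_0=s,\qquad
V_{\rm dil}F_0=-F_0 .
\end{equation}

\subsection{This work: the cylinder potential as a logarithm}
Tessler and Zhao \cite{TZ3} settled the case $g=1$ of the conjecture. They
defined the cylinder numbers by counting zeros of \emph{canonical} multisections
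of $E=\W\oplus\bigoplus_i\LL_i^{\oplus d_i}$ over a moduli space $X$ glued by
point insertion. We reprove their Theorems 1.3--1.6, for the same multisections,
by way of a closed formula.

\begin{thm}\label{thm:log}
If $\rk E=\dim X$, then $E$ has canonical multisections, and all of them have
the same number of zeros
$\langle\tau^{a_1}_{d_1}\cdots\tau^{a_l}_{d_l}\sigma^k\rangle_1$. With the other
genus-one numbers set to zero,
\[
F_1=\tfrac12\log U,\qquad\text{where }
U=\frac{\partial^2F_0}{\partial s\,\partial t^0_0}.
\]
\end{thm}

\begin{thm}\label{thm:wave}
The wave function conjecture holds in genus one: $F_1=\phi_1^\sharp$.
\end{thm}

\begin{thm}\label{thm:eqs}
The genus-one topological recursion, string and dilaton equations hold:
\[
V_{a,d}F_1=\tfrac12\,\partial_s\partial_{t^a_d}F_0,\qquad V_{\rm str}F_1=0,
\qquad V_{\rm dil}F_1=\tfrac12 .
\]
\end{thm}

The proof rests on one comparison. The zeros of a canonical multisection lie in
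the part $N\subset X$ where the cylinder has been replaced by a necklace of
disks. Orienting the necklace gives a double cover $\oN$. On it we twist $E$
into a bundle $E^+$, without changing it over $\partial\oN$. Each bundle gets
two multisections, one from the canonical multisection and one from the
forgetful multisections of the disk theory. The four zero counts have the
following generating functions:
\[
\begin{array}{c|cc}
 &\text{canonical}&\text{forgetful}\\ \hline
E&2F_1&0\\
E^+&0&-\log U
\end{array}
\]
The difference of the two entries in a row depends only on the boundary, so it
is the same for both rows. Hence $2F_1=\log U$.

\subsection{Discussion: relation to earlier work}
\begin{itemize}
\item \underline{What is borrowed.} We rely on the disk theory
\cite{BCT1,BCT2} and on the moduli spaces and orientations of \cite{TZ1}, as
\cite{TZ3} does. No result of \cite{TZ3} is assumed. However, the definitions in
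\S\S\ref{sec:lines}--\ref{sec:def} are theirs, and Lemma \ref{lem:cyl} and
\S\ref{sec:exist} condense their arguments. They also use root sections with
zeros and poles, and our $\LL_i^+$ is a variant of their $\LL_i^*$. Forgetting
inserted points in order to pull back disk multisections comes from
\cite[\S5]{TZ2}. Brauer and Buryak \cite{BB} found $\frac12\log U$ as a solution
of the recursion, in analogy with Dijkgraaf and Witten \cite{DW}. Lemma
\ref{lem:wkb} is a formal version of Van Vleck's formula \cite{VV}; related
expansions appear in \cite{BB,BCT3}.

\item \underline{What is new.} The comparison of $E$ with $E^+$ on oriented
necklaces, which produces the logarithm geometrically.

\item \underline{What is no longer needed.} The proof in \cite{TZ3} modifies a
section near its poles, constructs a homotopy, and identifies every term of the
recursion with its sign and multiplicity. It then applies the recursion twice to
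remove the dependence on an ordering, and invokes the recursion for $\phi_1$
from \cite{BCT3}. Here the only zeros ever counted are products of known disk
numbers. The lower left entry of the table comes from an induction in which
every term vanishes, so no coefficient is computed. Neither closed extended
numbers, nor the genus-zero point insertion numbers, nor any result of
\cite{BCT3} enters our deduction of Theorems \ref{thm:log} and \ref{thm:wave}.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:review} states the facts that we quote. Sections
\ref{sec:lines} and \ref{sec:def} define the cylinder numbers. Section
\ref{sec:log} proves the three theorems, apart from the existence of canonical
multisections, which is \S\ref{sec:exist}.

\section{Review of graded $r$-spin surfaces and point insertion}
\label{sec:review}

\subsection{Moduli spaces and the Witten bundle}\label{sec:moduli}
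A graded $r$-spin surface is a stable marked bordered surface with a real $r$th
root of the twisted canonical bundle of its double, and with a grading, which
gives a notion of positivity along the boundary \cite{BCT1,TZ1}. The internal
points $z_i$, $i\in I$, have twists $a_i\in\{0,\dots,r-1\}$. The boundary
points, indexed by $B$, are legal of twist $r-2$. Put $l=|I|$ and $k=|B|$.

Call a boundary node \emph{forgettable} if one half-node is illegal of twist
$0$. The other is then legal of twist $r-2$. All other boundary nodes are called
\emph{positive}. For $g=0,1$, let $\PP_{g,B,I}$ be the compact moduli space
minus the surfaces with a positive node and, if $g=1$, minus the dimension jump
locus of the Witten bundle $\W$. It is an orbifold with corners, over which $\W$
has a canonical relative orientation \cite[\S3]{TZ1}. The numbers
\[
\dim\PP_{g,B,I}=k+2l+3g-3,\qquad \rk\W=\frac{2\sum a_i+(k+g-1)(r-2)}{r}
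\]
have the same parity. Since $a_i<r$,
\begin{equation}\label{eq:small}
\rk\W<\dim\PP_{1,B,I}.
\end{equation}

By a \emph{stratum} we mean the closure of a locus with fixed dual graph, in
which every node is forgettable or attaches a sphere bubble. The case of no
nodes is included. Up to finite covers, a stratum is the product of the moduli
spaces $\PP_v$ of its irreducible components $v$, with half-nodes treated as
marked points. We use two properties of $\W$; see \cite[\S\S4--5]{BCT1} and
\cite[\S\S2--3]{TZ1}.
\begin{itemize}
\item It is pulled back under forgetting an internal point, or an illegal
boundary point, of twist $0$. Forgetting can produce three unstable surfaces,
whose moduli we treat as points. The unmarked cylinder and the disk with one
boundary point have $\W=0$. The \emph{exceptional disk} has one internal point,
of twist $r-1$, and $\rk\W=1$.
\item Along a forgettable node, $\W$ is the Witten bundle of the normalization.
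Along a sphere bubble there is an exact sequence
$0\to\W_{\rm sphere}\to\W\to\W_{\rm rest}\to0$, compatible with the
orientations.
\end{itemize}
Multisections on the components $v$ are combined into one on the stratum by
direct sum at boundary nodes, and by the assembling operator of
\cite[\S4.1.3]{BCT2} at bubbles. We call the result their \emph{sum}. At a
bubble, the sum projects to the multisection of the rest, and over the zeros of
the latter it is the multisection of the sphere. So a sum vanishes exactly where
all its terms do, and a sum of transverse multisections is transverse.

\subsection{Positivity and forgetful multisections}\label{sec:pos}
A multisection of $\W\to\PP_{0,B,I}$ is \emph{positive} if its branches are
positive for the grading at contracted boundaries and, near each surface with
positive nodes, on the boundary arcs running through the necks of these nodes
\cite[\S3]{BCT2}. The zeros of a positive multisection, or of the linear
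homotopy between two of them, form a compact set which avoids contracted
boundaries. Positivity survives pullback under forgetting internal points of
twist $0$, and projection to $\W_{\rm rest}$, since neither changes the values
along the boundary.

Fix a finite set $J$ with twists $a_i$ and integers $d_i\ge0$. The special
canonical multisections of \cite[Proposition 6.2]{BCT2} form a family of
multisections of
\[
\W\oplus\bigoplus_{i\in I}\LL_i^{\oplus d_i}\longrightarrow\PP_{0,B,I},
\qquad I\subseteq J,
\]
which we call \emph{forgetful}. They are transverse to zero, have positive
Witten part, and do not depend on the labels of boundary points. Along a
forgettable node, each is the sum of the multisections of the two sides, pulled
back under forgetting the illegal half-node. Along a bubble, each is the sum of
multisections of the same kind on the sphere and on the rest. On the exceptional
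disk the Witten part is a positive vector, and the cotangent part is zero, the
only covector invariant under rotation. When rank and dimension agree, the
number of zeros is the disk correlator. In particular
$U(0)=\langle\tau^0_0\sigma\rangle_0=1$ \cite[Theorem 1.2]{BCT2}.

\subsection{Point insertion}
A \emph{configuration} is a finite set of stable graded $r$-spin surfaces, its
\emph{members}, joined by \emph{dashed lines} into a connected graph. Each
dashed line joins a boundary point to an \emph{inserted} internal point of twist
$0$. The other marked points are labelled by $B$ and $I$. No member is a disk
carrying just one inserted point and one boundary point, as point insertion
never creates such a member. The genus is that of the graph plus those of the
members.

Configurations of one combinatorial type form a \emph{cell}, the product
$\prod_\Gamma\PP_\Gamma$ over the members, modulo automorphisms. Its Witten
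bundle is the direct sum, with the product orientation multiplied by $-1$ for
each dashed line. A \emph{wall} is a face of codimension one given by a
forgettable node.

Point insertion cuts such a node, attaches to the illegal half-node a disk with
one inserted point, and joins this point to the legal half-node by a dashed
line. The result lies on a wall of another cell. By
\cite[Theorems 4.12 and 4.13]{TZ1}, this pairs off the walls and identifies
their Witten bundles, with opposite induced orientations. We denote the glued
space by $X_{g,B,I}$.

\subsection{Counting zeros}\label{sec:count}
Multisections on glued spaces are continuous, and smooth on each cell. A zero
means a zero of some branch. Their extension and perturbation are standard; see
\cite[Appendix A]{BCT2}.

Let $M$ be glued from cells involving only disks and spheres, and let
$\partial M$ be the union of its unglued walls. Consider the sum of $\W$ and
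some complex line bundles, of total rank $\dim M$. A multisection is
\emph{admissible} if its Witten part is positive on each member and it has no
zeros on $\partial M$. It then has a weighted signed number of zeros $\#Z$,
defined by a small perturbation. For two admissible multisections,
$\#Z(\bs)-\#Z(\bs')$ counts the zeros of the linear homotopy on
$\partial M\times[0,1]$ \cite[Lemma 4.12]{BCT2}, because glued walls cancel.
Thus
\begin{equation}\label{eq:stokes}
\#Z(\bs)-\#Z(\bs')\ \text{ depends only on the bundle, $\bs$ and $\bs'$ over }
\partial M .
\end{equation}
In particular this difference is zero if $\partial M=\emptyset$.

\section{Relative cotangent lines and root multisections}\label{sec:lines}

\subsection{Roots and cotangent lines}
From now on $X=X_{1,B,I}$. In a \emph{cylinder cell}, one member is a cylinder
and the graph is a tree. In a \emph{necklace cell}, all members are disks and
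the graph has one cycle. Call the cylinder, or the cycle, the \emph{core}. A
disk on the cycle has two \emph{roots}, the points where the cycle enters and
leaves it. Any other disk has one root, the point leading to the core. The roots
of a disk component of a stratum are defined in the same way, in the graph whose
edges are the nodes and the dashed lines. For a member $\Gamma$, let $\hG$ be
obtained by forgetting the inserted points which are not roots.

To define $\LL_i\to X$, forget all inserted points, contract the spheres which
become unstable, and take the cotangent line at $z_i$.\footnote{If this leaves
the exceptional disk, \cite{TZ3} writes a trivial line. We keep the actual
cotangent line, which is the one that matches along the walls.} The component on
which $z_i$ then lies is said to \emph{carry} $i$. Point insertion does not
affect this line, so it glues.

\subsection{Root multisections}
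Let $\rho\ne z_i$ be a marked point of a disk, identified with the upper
half-plane. The \emph{root section} towards $\rho$ is
\[
\omega_{i,\rho}=\Big(\frac1{z-\rho}-\frac1{z-\bar z_i}\Big)dz\,\Big|_{z=z_i}.
\]
On a nodal disk one uses the unique differential on the double with these poles
and residues, and with opposite residues at the two sides of each node. Hence,
if $z_i$ lies on a disk component, $\omega_{i,\rho}$ is the root section of that
component towards the special point leading to $\rho$. In particular it is
nonzero there. For a disk $v$ whose roots are boundary points, let $\fs_i$ be
the multisection with the branches $\omega_{i,\rho}$, one for each root $\rho$,
of equal weights.

We extend this to cylinders. The moduli space of cylinders with one internal
point and labelled boundary circles is a pentagon. Three consecutive sides
parametrize surfaces with a boundary node, which is non-separating on the middle
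side. There the labelling distinguishes the two roots. The root section towards
the first root, or the only root, is nowhere zero on these three sides, and the
pentagon retracts onto them. Extend it without zeros, and add its image under
exchanging the labels as a second branch. This is a multisection on
$\overline{\mathcal M}_{1,0,1}$. One extension is specified in
\cite[\S3.2]{TZ3}, and any will do here.

For an arbitrary cylinder, define $\fs_i$ by forgetting all points except $z_i$
and pulling back. For both disks and cylinders, $\fs_i$ vanishes only where
$z_i$ lies on a sphere bubble. On a stratum where $z_i$ lies on a disk or
cylinder component, it is the $\fs_i$ of that component.

\section{Definition of the genus-one correlators}\label{sec:def}

Let $D=\sum d_i$, and choose any sequence $\nu(1),\dots,\nu(D)$ in which each
$i$ occurs $d_i$ times. Put
\[
E_j=\W\oplus\LL_{\nu(1)}\oplus\dots\oplus\LL_{\nu(j)},\qquad E=E_D .
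\]
For a multisection $\bs=\xi_0\oplus\dots\oplus\xi_D$ of $E$, put
$\bs_j=\xi_0\oplus\dots\oplus\xi_j$. For a member or component $v$, let
$E_{j,v}$ consist of $\W_v$ and the cotangent summands of $E_j$ carried by $v$.
Its \emph{excess} is
\[
e_j(v)=\rk E_{j,v}-\dim\PP_v .
\]
A transverse multisection of $E_{j,v}$ can vanish only if $e_j(v)\le0$. On a
stratum of $\PP_v$, the excesses of the components add up to $e_j(v)$ plus the
codimension.

\begin{dfn}\label{def:can}
A multisection $\bs$ of $E\to X$ is \emph{canonical} if the following hold.
\begin{itemize}
\item[(C1)] On each cell it is the direct sum, over the members $\Gamma$, of
pullbacks of multisections $\bs_\hG$ on $\PP_\hG$. If $\Gamma$ is a disk, the
Witten part is positive.
\item[(C2)] On each stratum of $\PP_\hG$, the multisection $\bs_\hG$ is a sum of
multisections $\bs_v$ of the components, and every truncation $\bs_{j,v}$ is
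transverse to zero.
\item[(C3)] Suppose that $\Gamma$ is a cylinder and that a component $v$ as in
(C2) carries $\nu(j)$. If $v$ is a cylinder with $e_j(v)\ge0$, or a disk with
$e_j(v)>0$, then $\xi_{j,v}=\fs_{\nu(j)}\ne0$ at every zero of $\bs_{j-1,v}$.
\end{itemize}
\end{dfn}

This restates the definition in \cite[\S4.1]{TZ3}. There (C3) is expressed
through open sets $K_{j,v}$, outside which $\xi_{j,v}=\fs_{\nu(j)}\neq0$. Taking
them as large as is permitted gives our wording. Also, the copies of each
$\LL_i$ are listed consecutively there, which we do not require.

\begin{prop}\label{prop:exist}
Canonical multisections exist for every $\nu$.
\end{prop}

We prove this in \S\ref{sec:exist}.

\begin{lem}\label{lem:cyl}
Let $\bs$ be canonical.
\begin{itemize}
\item[(a)] If $v$ is a stable cylinder as in {\rm(C2)} and $e_j(v)\ge0$, then
$\bs_{j,v}$ has no zeros.
\item[(b)] If $\bs_j$ has a zero in a cylinder cell, then $\rk E_j\le\dim X-2$.
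In case of equality, $e_j(\hG)=-2$ for the cylinder member if $\hG$ is stable.
Moreover, for each disk member the zeros of $\bs_{j,\hG}$ are then finitely many
smooth disks.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:small}, $e_0(v)<0$. For the least $m$ with $e_m(v)\ge0$, the
component $v$ carries $\nu(m)$, and (C3) shows that $\bs_{m,v}$ has no zeros.

(b) We have $\rk E_j-\dim X=\sum_\Gamma e_j(\Gamma)$ and
$e_j(\Gamma)\le e_j(\hG)$. For a disk, $e_j(\hG)\le0$ by transversality. For the
cylinder, $e_j(\hG)\le-2$ by (a) and parity if $\hG$ is stable. Otherwise its
bundle has rank zero and $e_j(\Gamma)\le-2$. This proves the inequality, and
equality forces equality in each of these bounds. So $e_j(\hG)=0$ for each disk.
Every proper stratum of $\PP_\hG$ then has a component of positive excess, and
contains no zeros. Positivity and transversality finish the proof.
\end{proof}

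Assume now that $\rk E=\dim X$. Let $N\subset X$ be the union of the necklace
cells. Its boundary $\partial N$ consists of the walls shared with cylinder
cells. On them the cylinder has a non-separating node. Equivalently, the cycle
is a single dashed line whose inserted point lies alone on a disk component. By
Lemma \ref{lem:cyl}, a canonical $\bs$ has no zeros in cylinder cells, and is
admissible on $N$. The correlator is defined by
\[
\Big\langle\prod_{i\in I}\tau^{a_i}_{d_i}\,\sigma^k\Big\rangle_1=\#Z(\bs|_N).
\]
The next section computes this number, and so shows that it depends on neither
$\bs$ nor $\nu$.

\section{The logarithmic formula}\label{sec:log}

\subsection{Oriented necklaces}
Let $\oN\to N$ be the double cover given by a direction around the cycle. We
pull back $E$, its relative orientation and $\bs$ to $\oN$. Each member now has
a preferred root, its \emph{exit}. On the cycle this is the root through which
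the cycle leaves the member. Elsewhere it is the only root.

Define $\LL_i^+$ like $\LL_i$, except that an inserted exit \emph{on the cycle}
is not forgotten. These lines glue, because crossing a wall does not change the
role of an existing inserted point, and the new one appears alone on a disk
component. Put
\[
E^+=\W\oplus\bigoplus_{i\in I}(\LL_i^+)^{\oplus d_i}.
\]
Pullback of covectors gives a map $E\to E^+$. It is an isomorphism wherever no
such exit lies on a sphere, and in particular over $\partial\oN$. Let $\bs^+$ be
the image of $\bs$. It is admissible.

\subsection{The forgetful counts}
Take a forgetful family for $J=I\sqcup\{0\}$, with $a_0=d_0=0$. On each cell of
$\oN$, let $\bb$ be the direct sum over the members of its pullbacks under
forgetting all inserted points. Define $\bb^+$ in the same way, but keep each
inserted exit on the cycle and give it the label $0$.

These glue to multisections of $E$ and $E^+$. Indeed, on two paired walls they
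are sums of the same multisections on the same components, apart from the extra
disk, whose bundle has rank zero. They have no zeros on walls, where some
component has positive excess, so they are admissible. They agree over
$\partial\oN$.

\begin{lem}\label{lem:forget}
We have $\#Z(\bb)=0$ and
\[
\#Z(\bb^+)=-\,\partial_s^k\prod_{i\in I}\partial_{t^{a_i}_{d_i}}
\log U\,\Big|_{t=s=0}.
\]
\end{lem}

\begin{proof}
Forgetting an inserted point lowers the dimension and preserves the rank. So if
any point of a cell is forgotten, some member acquires positive excess, and the
cell contains no zeros. For $\bb$ this covers all cells.

For $\bb^+$ there remain the cells in which every inserted point is an exit on
the cycle. Such a configuration is a directed cycle of $m\ge1$ disks, with
nothing attached. Each disk carries one inserted point, one boundary end of a
dashed line, and a nonempty set $I_h\sqcup B_h$ of labels. The orientation sign
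is $(-1)^m$, and there are $m$ ways to choose a first disk. Therefore
\begin{equation}\label{eq:necklaces}
\#Z(\bb^+)=\sum_{m\ge1}\frac{(-1)^m}{m}\sum\ \prod_{h=1}^m
\Big\langle\tau^0_0\prod_{i\in I_h}\tau^{a_i}_{d_i}\,
\sigma^{|B_h|+1}\Big\rangle_0 ,
\end{equation}
where the inner sum is over ordered partitions of $I\sqcup B$ into $m$ nonempty
sets. This is the stated derivative of
$\sum_m\frac{(-1)^m}m(U-1)^m=-\log U$.
\end{proof}

\subsection{Vanishing of the twisted canonical count}

\begin{prop}\label{prop:vanish}
For every canonical $\bs$ we have $\#Z(\bs^+)=0$.
\end{prop}

\begin{proof}
By \eqref{eq:small}, $D\ge1$. We assume the statement for all smaller $D$, and
all $B$ and $I$. Put $i=\nu(D)$ and write $\bs^+=\bu\oplus\xi$, where $\xi$ is
the last summand.

\medskip\noindent\textbf{Step 1.}
Let $\omega$ be the root section at $z_i$ towards the exit of its member. It is
compatible with the gluing, and is a nonzero element of $\LL_i^+$ unless $z_i$
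lies on a sphere. Contracted boundaries can be ignored, as $\bu$ has no zeros
near them.

Consider a locus of codimension two on which $z_i$ lies on a bubble. Nearby we
may write $z=z_i+\varepsilon\zeta$, where $\zeta$ is a coordinate on the bubble
and $\varepsilon$ is the smoothing parameter. Up to a nonzero factor, $\omega$
is $d\zeta$ if the exit is on the bubble, and $dz=\varepsilon\,d\zeta$ if it is
not. The line $\LL_i^+$ is generated by $d\zeta$ if the bubble survives
forgetting, and by $dz$ if it is contracted. So $\omega$ is finite and nonzero
except in two cases.
\begin{itemize}
\item[(Z)] It has a zero if the bubble contains at least two points of $I$, and
not the exit.
\item[(P)] It has a pole if the bubble contains the exit, its only point of $I$
is $z_i$, and the member is off the cycle.
\end{itemize}
There is no pole on the cycle, which is the purpose of $E^+$. Crossing a wall
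does not change the bubble, so these loci glue to spaces $M$ with
$\partial M=M\cap\partial\oN$.

\medskip\noindent\textbf{Step 2.}
By (C2), the zeros of $\bu$ in $\partial\oN$ form a compact weighted oriented
$1$-cycle $C$. We claim that $\omega$ is finite and nonzero on $C$, and that
\begin{equation}\label{eq:winding}
\int_C d\arg(\xi/\omega)=0,
\end{equation}
where we average over the branches of $\xi$. Each wall of $\partial N$ lies in a
cylinder cell, and we apply Lemma \ref{lem:cyl}(b) there with $j=D-1$.

If $z_i$ belongs to a disk member $\Gamma$ of this cell, then $C$ projects to
finitely many smooth disks in $\PP_\hG$. Both $\xi$ and $\omega$ are pulled back
from $\PP_\hG$, so the integrand vanishes.

If $z_i$ belongs to the cylinder member $\Gamma$, then $e_D(\hG)=0$, and (C3)
gives $\xi=\fs_i\ne0$ on $C$. Its two branches are $\omega$ and the root section
$\omega'$ for the opposite direction of the cycle. The integrand is therefore
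$\frac12\,d\arg(\omega'/\omega)$. Reversing the cycle exchanges $\omega$ and
$\omega'$. It preserves this part of $C$ with its orientation, since both are
pulled back from $N$. So the integral equals its own negative. This proves the
claim.

Perturb $\bu$ away from the boundary, so that its zero locus is a weighted
surface bounded by $C$ and in general position with respect to the loci $M$. The
argument principle for $\xi/\omega$ on this surface, together with
\eqref{eq:winding}, gives
\[
\#Z(\bs^+)=\sum_M c_M\,\#Z(\bu|_M),
\]
where $c_M$ is the order of $\omega$ along $M$. It remains to show that each
$\#Z(\bu|_M)$ is zero.

\medskip\noindent\textbf{Step 3.}
Suppose that the bubble contains an inserted point $q$ other than the exit.
Forgetting $q$ leaves the bubble stable, and maps $M$ to a space of smaller
dimension from which the bundle is pulled back. An admissible multisection
pulled back from that space has count zero, since a perturbation there removes
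all zeros.

If $q$ is not a root, then $\bu|_M$ is such a pullback, by (C1). If $q$ is a
root, then it is on the cycle. As it lies on a sphere, $\partial M=\emptyset$.
By \eqref{eq:stokes} we may then replace $\bu$ by the corresponding summands of
$\bb^+$, which are such a pullback.

\medskip\noindent\textbf{Step 4.}
We group the remaining loci as follows. In case (Z), fix the set $S\subseteq I$
of labels on the bubble, and remove the bubble. In case (P), erase the dashed
line at the exit and contract the bubble; fix the labels $S\subseteq I$ and
$T\subseteq B$ on the tree which falls off. Up to a constant degree coming from
isotropy, this identifies $M$ with $\oN'\times Y$. Here $\oN'$ is the space of
oriented necklaces of $X'$, and
\[
\begin{array}{lll}
\text{(Z)}&X'=X_{1,\,B,\,(I\setminus S)\sqcup\{*\}},&
Y=\text{the moduli space of the bubble},\\[2pt]
\text{(P)}&X'=X_{1,\,(B\setminus T)\sqcup\{*\},\,I\setminus S},&
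Y=X_{0,T,S}.
\end{array}
\]
The point $*$ is the one left behind, and has no descendents. By
\S\ref{sec:review}, the orientation of $M$ is the product orientation up to one
overall sign. We may treat each connected component of $Y$ separately.

The bundle of $\bu|_M$ has a subbundle $E_Y$ pulled back from $Y$, with quotient
$E'^+$ pulled back from $\oN'$. The bundle $E'\to X'$ has fewer than $D$
cotangent summands. The same identification applies to the cylinder cells, so by
(C1) and (C2) the multisection $\bs_{D-1}$ induces a multisection $\bs'$ of $E'$
on all of $X'$. It is canonical, because the components of its strata are
components of strata of $X$, with the same roots and multisections. The image of
$\bu|_M$ in $E'^+$ is $\bs'^+$.

If $\rk E'<\dim X'$, then $\rk E_Y>\dim Y$. On each cell some component
belonging to $Y$ then has positive excess, and $\bu|_M$ has no zeros by (C2), or
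by positivity if forgetting contracts its boundary.

If $\rk E'\ge\dim X'$, then $\bs'^+$ has no zeros on $\partial\oN'$, by Lemma
\ref{lem:cyl}. Perturb it to be transverse, and lift the perturbation to
$\bu|_M$. If the inequality is strict, no zeros remain. Otherwise, over each
zero of $\bs'^+$ we have an admissible multisection of $E_Y\to Y$. Its count is
the same for all these zeros, since $\partial Y=\emptyset$. Hence $\#Z(\bu|_M)$
is a multiple of $\#Z(\bs'^+)$, which is zero by induction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:log}, \ref{thm:wave} and \ref{thm:eqs}}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Existence is Proposition \ref{prop:exist}. Let $\bs$ be any canonical
multisection. Over $\partial\oN$ the triples $(E,\bs,\bb)$ and
$(E^+,\bs^+,\bb^+)$ coincide. So by \eqref{eq:stokes}, counting on $\oN$,
\[
\#Z(\bs)-\#Z(\bb)=\#Z(\bs^+)-\#Z(\bb^+).
\]
By Lemma \ref{lem:forget} and Proposition \ref{prop:vanish}, this reads
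\[
2\,\Big\langle\prod_{i\in I}\tau^{a_i}_{d_i}\,\sigma^k\Big\rangle_1
=\partial_s^k\prod_{i\in I}\partial_{t^{a_i}_{d_i}}\log U\,\Big|_{t=s=0}.
\]
The right side involves no choices. It vanishes when $\rk E\ne\dim X$, because
the excesses of the factors in \eqref{eq:necklaces} add up to $\rk E-\dim X$.
\end{proof}

\begin{lem}\label{lem:wkb}
$e^{2\phi_1}=\frac1r\,\partial_{T_1}\partial_{T_r}\phi_0$.
\end{lem}

\begin{proof}
Write $\partial_n=\partial_{T_n}$, and a prime for $\partial_x$. Put
$p=\lambda\partial_x$ and $\HH_n=\lambda^n(L^{n/r})_+$. Then
\[
\lambda\,\partial_n\HH_r=[\HH_n,\HH_r],\qquad \HH_r|_{T_{\ge2}=0}=p^r+rx,\qquad
\partial_n(\lambda\phi)=\Phi^{-1}\HH_n\Phi .
\]
Commutators in $\C[[T,\lambda]][p]$ are divisible by $\lambda$, so all $\HH_n$
lie in this ring. The anti-automorphism which fixes $p$ and the $T_n$ and sends
$\lambda$ to $-\lambda$ commutes with taking $r$th roots and differential parts.
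It preserves the first two equations, so it fixes every $\HH_n$. With the powers
of $p$ written on the right, this implies
\[
\HH_n=H_n+\tfrac\lambda2\,\partial_x\partial_pH_n+O(\lambda^2)
\]
for some $H_n(T,p)$. Next, put $y=\lambda\phi'$. Then $\Phi^{-1}p^m\Phi$ is a
polynomial in $\lambda,y,y',\dots$, equal to
$y^m+\lambda\binom m2y^{m-2}y'+O(\lambda^2)$. So $\lambda\phi$ has no negative
powers of $\lambda$. With $w_n=(\partial_pH_n)(T,\phi_0')$, the first two orders
of the third equation are
\[
\partial_n\phi_0=H_n(T,\phi_0'),\qquad
\partial_n\phi_1=w_n\phi_1'+\tfrac12w_n' .
\]
The second says that $f=e^{2\phi_1}$ solves $\partial_nf=(w_nf)'$ for all $n$.
Since $\partial_rL=0$, applying $\partial_x\partial_r$ to the first shows that
$f=\frac1r\partial_r\phi_0'$ solves the same system. At $T_{\ge2}=0$ we have
$\phi=0$ and $\partial_r\phi_0=rx$, so both solutions equal $1$ there. Hence
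they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
By \eqref{eq:vars},
$\frac1r\partial_{T_1}\partial_{T_r}=\partial_{t^0_0}\partial_{t^{r-1}_0}$. By
Theorem \ref{thm:disk}, $\partial_sF_0=(\partial_{t_0^{r-1}}\phi_0)^\sharp$. So
Lemma \ref{lem:wkb} gives $U=\exp(2\phi_1^\sharp)$, and Theorem \ref{thm:log}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eqs}]
Apply $\partial_s$ to the first equation of \eqref{eq:genus0}, as in \cite{BB},
and $\partial_s\partial_{t^0_0}$ to the other two. This gives
\[
V_{a,d}U=U\,\partial_s\partial_{t^a_d}F_0,\qquad V_{\rm str}U=0,\qquad
V_{\rm dil}U=U .
\]
Divide by $2U$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}

Let $v$ be a component of a stratum. Label each internal special point of $v$ by
the set of $i\in I$ for which $z_i$ lies at it, or on the bubbles attached
there. The node by which a sphere is itself attached is left aside, and is
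always kept. Forget the illegal half-nodes and the points with empty label,
except those which are roots of a disk. The \emph{type} of $v$ records what
remains: the kind of surface, its special points with their twists and labels,
and for a disk the unordered set of roots. Boundary points are unlabelled, so
multisections on a type are invariant under relabelling them. Passing to the
type preserves the bundles and $\fs_i$, and does not decrease the excess.

The components of a proper stratum of a type have types of smaller dimension.
For a disk type without boundary points, we also count the contracted boundary
as a stratum, viewed as an exceptional disk with a sphere attached. With this
convention, forgetting maps strata to strata.

Call a stable type $v$ \emph{$j$-critical} if it is a cylinder with
$e_j(v)\ge0$, or a disk with only boundary roots and $e_j(v)>0$. We construct
one $\xi_{j,v}$ for each type, by induction on $j$ and then on $\dim\PP_v$, such
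that:
\begin{itemize}
\item[(i)] on each stratum, $\bs_{j,v}$ is the sum of the pullbacks of the
multisections of the types of its components;
\item[(ii)] $\bs_{j,v}$ is transverse to zero on each locus with fixed dual
graph;
\item[(iii)] if $v$ is $j$-critical and carries $\nu(j)$, then
$\xi_{j,v}=\fs_{\nu(j)}\ne0$ near the zero locus of $\bs_{j-1,v}$.
\end{itemize}
At each stage, (i) prescribes $\xi_{j,v}$ on the union $A$ of the proper strata.
The prescriptions agree on intersections, by (i) for the smaller types, and they
satisfy (ii).

\medskip\noindent\textbf{Step 1: the Witten part.}
For disks and spheres, forget also the roots which are illegal or have empty
label, and pull back a forgetful family of \S\ref{sec:pos} with all $d_i=0$. (At
a contracted boundary we only require the Witten part to be positive.) For
cylinders, extend from $A$, and perturb away from $A$ to obtain (ii).

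\medskip\noindent\textbf{Step 2: the cotangent parts.}
Let $j\ge1$, and let $v$ carry $i=\nu(j)$. If $v$ is the exceptional disk, take
$\xi_{j,v}=0$; the Witten part is already nonzero. For any other $v$ which is
not $j$-critical, extend from $A$, and perturb $\xi_{j,v}$ away from $A$ until
it is transverse on the zero locus of $\bs_{j-1,v}$.

Suppose that $v$ is $j$-critical, and let $Z$ be the zero locus of
$\bs_{j-1,v}$. We check two facts.

First, $\fs_i\ne0$ on $Z$. Otherwise $Z$ meets a stratum with two components, a
sphere $c$ and a bordered surface $u$. Then $e_{j-1}(c)+e_{j-1}(u)=e_j(v)$, and
$e_{j-1}(c)\le0$ by (ii). So $u$ is $(j-1)$-critical. But then $\bs_{j-1,u}$ has
no zeros: by (ii) for a disk, and by (iii) as in Lemma \ref{lem:cyl}(a) for a
cylinder. This is a contradiction.

Second, the values prescribed on $A$ equal $\fs_i$ near $Z\cap A$. Take a proper
stratum through a point of $Z$, and let $u$ be its component carrying $i$. By
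the first fact, $u$ is not a sphere. Every other component has $e_j\le0$, by
(ii). The codimension is positive, so $e_j(u)>e_j(v)\ge0$. The roots of $u$ are
boundary points. Hence its type is $j$-critical, and (iii) for this type gives
the assertion.

We may therefore put $\xi_{j,v}=\fs_i$ on a small closed neighbourhood of $Z$,
keep the prescribed values on $A$, and extend arbitrarily. Then (i) and (iii)
hold. So does (ii), since $\bs_{j,v}$ has no zeros.

\medskip\noindent\textbf{Step 3: gluing.}
On each cell, take the direct sum of the pullbacks of $\bs_{D,v}$ from the types
of the members. The components of two paired walls have the same types, apart
from the extra disk, whose bundle has rank zero. By (i), the multisections glue.
Condition (C1) holds by construction, (C2) follows from (i) and (ii), and (C3)
follows from (iii). \qed

\end{document}
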